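\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\title[Strichartz estimates on asymptotically de Sitter spaces]{A short proof of Strichartz estimates on asymptotically de Sitter spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lap}{\Delta}
\newcommand{\norm}[2][]{\left\| #2 \right\|_{#1}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\Wzero}{{}^{0}W}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{abstract}
We give a short proof of Baskin's uniform Strichartz estimates for the homogeneous Klein-Gordon equation on asymptotically de Sitter spaces. It uses a dyadic energy estimate and a single eikonal equation in place of the microlocal description of the propagator. The argument loses no derivatives, and for large mass it is global in time. For small mass the original statement needs an additional restriction on its weight, and we find the exact one.
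\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove the main theorem of Baskin \cite[Theorem 1.1]{Bas13}, a family of weighted Strichartz estimates for the Klein-Gordon equation on asymptotically de Sitter spaces. For certain small masses and weights that theorem is false as printed. We prove it, without its loss of derivatives, for every choice of parameters for which it is true, and we give a counterexample for every other choice.

Two observations keep the proof short. First, a wave of spatial frequency $N$ oscillates only until time $\log N$ and afterwards is governed by an ordinary differential equation. Gronwall's inequality therefore controls each frequency for all time, and the propagator need not be described near infinity. Second, while the wave oscillates it can be compared with distorted plane waves by variation of parameters. This requires no transport equations, no iteration, and no composition theorem for Fourier integral operators.

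Local Strichartz estimates for variable coefficients go back to Kapitanski\u{\i} \cite{Kap} and Mockenhaupt, Seeger, and Sogge \cite{MSS}; see Tataru \cite{Tat} for $C^2$ metrics. On asymptotically de Sitter spaces, Baskin \cite{Bas10a} treated the conformal mass, for a restricted class of metrics, by a conformal reduction to those estimates. His proof for general mass \cite{Bas13} rests on the construction in \cite{Bas10} of the propagator as a Lagrangian distribution on a blow-up of the double space. He regularizes this distribution, composes it with its adjoint uniformly up to the boundary, and interpolates. None of these results is used below.

Near future infinity our spacetimes are products of a half-line with a compact $n$-manifold $Y$, and the metric has the following form:
\[
g=-dt^2+k_t,\qquad k_t=e^{2t}h(e^{-t},y,dy).
\]
Here $h(x,y,dy)$ is a family of Riemannian metrics on $Y$, smooth down to $x=0$. For $\lambda>0$ we consider the initial value problem
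\begin{equation}\label{eq:ivp}
(\Box_g+\lambda)u=0,\qquad (u,\partial_tu)|_{t=t_0}=(\phi,\psi).
\end{equation}
Throughout, $p,q\geq2$, $q\neq\infty$, and the exponents satisfy
\begin{equation}\label{eq:adm}
\frac2p+\frac{n-1}{q}\leq\frac{n-1}{2},\qquad s\geq s_0=\theta-\frac1p,\qquad \theta=\frac n2-\frac nq .
\end{equation}
We measure the data and the solution by the following quantities (the spaces are defined in Section~\ref{sec:notation}):
\[
E=\norm[H_E(t_0)]{(\phi,\psi)},\qquad
\cS(t)=\norm[\Wzero^{1-s,q}(dk_t)]{u(t)}+\norm[\Wzero^{-s,q}(dk_t)]{\partial_tu(t)}.
\]

\begin{thm}\label{thm:main}
Let $(X,g)$ be an asymptotically de Sitter space, let $\lambda>0$, and assume \eqref{eq:adm}. Let $0\leq\alpha<\sqrt\lambda$ if $\lambda\leq n^2/4$, and let $\alpha=n/2$ if $\lambda>n^2/4$. If $\lambda<n^2/4$, assume also that
\begin{equation}\label{eq:cond}
\sqrt{\frac{n^2}{4}-\lambda}\leq\theta+(n-2\alpha)\Big(\frac12+\frac1q\Big).
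\end{equation}
There is a $t_*$, depending only on $g$, such that for all $t_0\geq t_*$ and $T>0$ the solution of \eqref{eq:ivp} satisfies
\begin{equation}\label{eq:main}
\norm[{L^p([t_0,t_0+T])}]{e^{-(n-2\alpha)(t-t_0)/q}\,\cS(t)}\leq C\max\big(T,e^{(n-2\alpha)T/2}\big)E .
\end{equation}
Here $C$ is independent of $t_0$, $T$, and the data.

Conversely, if $\lambda<n^2/4$ and \eqref{eq:cond} fails, then \eqref{eq:main} is false on every such space, for every $s$ and every $t_0\geq t_*$.
\end{thm}

Baskin states \eqref{eq:main} for $s>s_0$, and for $s=s_0$ when $h$ is independent of $t$ for large $t$. His statement omits \eqref{eq:cond}. To see that some condition is needed, let $h$ be independent of $t$ and take $n=3$, $\lambda=2$, $\alpha=7/5$, and $(p,q)=(\infty,2)$. For the solution $u=e^{-t}$, the left side of \eqref{eq:main} grows like $e^{2T/5}$ and the right side like $e^{T/10}$. The discrepancy arises in the proof of \cite[Proposition 3.6]{Bas13}, where conjugation by $e^{\alpha t}$ should produce the mass $\lambda-\alpha(n-\alpha)$ rather than $\lambda-\alpha^2$. Condition \eqref{eq:cond} is automatic whenever this corrected mass is nonnegative.

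We deduce Theorem~\ref{thm:main} from an estimate on unit intervals. Set $\nu=\sqrt{n^2/4-\lambda}$ if $\lambda<n^2/4$ and $\nu=0$ if $\lambda>n^2/4$. If $\lambda=n^2/4$, let $\nu$ be any positive number.

\begin{thm}\label{thm:unit}
Let $(X,g)$ be an asymptotically de Sitter space, let $\lambda>0$, and assume \eqref{eq:adm}. For all $t_1\geq t_0\geq t_*$ the solution of \eqref{eq:ivp} satisfies
\[
\norm[{L^p([t_1,t_1+1])}]{\cS}\leq Ce^{\kappa(t_1-t_0)}E,\qquad \kappa=\max\Big(-\frac12,\ \nu-\theta\Big).
\]
Here $C$ is independent of $t_0$, $t_1$, and the data.
\end{thm}

In particular, $\norm[{L^p([t_0,\infty))}]{\cS}\leq CE$ whenever $\nu<\theta$, which includes the case $\lambda\geq n^2/4$, $q>2$. Whether such global estimates hold was left open in \cite{Bas13}. We do not discuss the inhomogeneous estimate or the semilinear application in that paper.

Several of our devices are borrowed. The separation of the regimes $t<\log N$ and $t>\log N$ is familiar from energy estimates on cosmological backgrounds; see Ringstr\"om \cite{Rin} and Cicortas \cite{Cic23,Cic24}. The conformal change of unknown in the first regime is that of \cite{Bas10a}. We sum over frequencies with an envelope in the sense of Tao \cite{Tao}, and the phase function is that of Lax \cite{Lax}. Proposition~\ref{prop:local} is a form of the known local estimate, which we prove from scratch. Beyond basic hyperbolic theory and Littlewood-Paley theory, we quote three general results, each stated where it is used: the description of Sobolev spaces in charts, the stationary phase bound, and the abstract $TT^*$ theorem of Keel and Tao.

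Section~\ref{sec:ads} transfers the problem to $\R^n$. Section~\ref{sec:energy} contains the energy estimate, and Section~\ref{sec:disp} contains the dispersive estimate and its consequence for a single frequency. Both theorems are proved in Section~\ref{sec:str}.

\subsection{Notation}\label{sec:notation}

We always write $x=e^{-t}$, and likewise $x_0$, $x_1$, $x_*$ for $t_0$, $t_1$, $t_*$. A dot denotes $\partial_t=-x\partial_x$. Laplacians are nonnegative, and the volume forms of $k_t$ and $h=h_x$ are related by $dk_t=x^{-n}dh$. As in \cite{Bas13}, we use the following norms:
\begin{align*}
\norm[H_E(t)]{(\phi,\psi)}^2&=\frac12\int_Y\big(|\nabla\phi|_{k_t}^2+|\psi|^2+\lambda|\phi|^2\big)\,dk_t,\\
\norm[\Wzero^{\sigma,q}(dk_t)]{f}&=\big\|(1+\lap_{k_t})^{\sigma/2}f\big\|_{L^q(dk_t)}.
\end{align*}

The norm of $L^r(\R^n)$ is $\norm[r]{\cdot}$, and $\jap{\omega}=(1+|\omega|^2)^{1/2}$. The letters $M$ and $N$ range over $1,2,4,\dots$. We fix a Littlewood-Paley decomposition $1=\sum P_N$ on $\R^n$ with real radial multipliers, supported in $|\xi|\leq2$ for $N=1$ and in $N/2\leq|\xi|\leq2N$ otherwise. Constants implicit in $\lesssim$ and $\approx$ never depend on times, frequencies, or the solution. The number $x_*\leq1/2$ is decreased finitely many times, in a way that depends only on $g$.

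\section{Asymptotically de Sitter spaces}\label{sec:ads}

In this section we reduce to a problem on $\R^n$. The only property of $(X,g)$ that we use is the form $g=x^{-2}(-dx^2+h)$ of the metric for $0<x\leq x_*$. With $\ell=\log\sqrt{\det h}$, the wave operator there is
\[
\Box_g=\partial_t^2+\big(n-x\,\partial_x\ell\big)\partial_t+x^2\lap_h .
\]
Set $v=x^{-n/2}u$ and $\mu=\lambda-n^2/4$. The equation in \eqref{eq:ivp} becomes
\begin{equation}\label{eq:vY}
\ddot v+x^2\lap_hv+\mu v=x(\partial_x\ell)\Big(\dot v-\frac n2v\Big).
\end{equation}

\subsection{Localization}

By linearity and density we may take the data to be real and smooth. We split them with a fixed finite partition of unity subordinate to coordinate charts of $Y$. Since $\lambda>0$, each piece has energy norm $\lesssim E$. After time $t_0$ a light ray travels a total $h$-distance $O(x_0)$. If $x_*$ is small, the solution arising from each piece is therefore supported in a fixed compact subset $\Omega$ of its chart for all $t\geq t_0$. It suffices to prove Theorem~\ref{thm:unit} for one such solution.

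Extend $h$ from a neighborhood of $\Omega$ to a smooth family of metrics on $\R^n$ that is Euclidean outside a fixed compact set. With $A=-\partial_ih^{ij}\partial_j$, equation \eqref{eq:vY} reads
\begin{equation}\label{eq:v}
\ddot v+x^2Av+\mu v=xRv,\qquad Rv=(\partial_x\ell)\Big(\dot v-\frac n2v\Big)+h^{ij}(\partial_i\ell)\,x\partial_jv .
\end{equation}
We write $v_N=P_Nv$ and define
\[
e_{N,r}(t)=\norm[r]{\dot v_N}+\jap{xN}\norm[r]{v_N},\qquad e_N=e_{N,2}.
\]
Plancherel's theorem gives $\sum_Ne_N(t_0)^2\approx E^2$.

\subsection{Sobolev spaces}

\begin{lem}\label{lem:sob}
For $t\geq t_0$ we have
\[
\cS(t)\lesssim\Big(\sum_NS_N(t)^2\Big)^{1/2},\qquad S_N=x^\theta\jap{xN}^{-s_0}e_{N,q}.
\]
\end{lem}

\begin{proof}
We use a standard consequence of Seeley's theorem on complex powers \cite{See} and the $L^q$ theory of pseudodifferential operators \cite[Chapter 13]{Tay}. On a compact manifold, for $\sigma\in\R$ and $1<q<\infty$, the norm $\|(1+\lap)^{\sigma/2}F\|_{L^q}$ is equivalent to the Bessel potential norm defined by charts. The constants are uniform over compact families of smooth metrics.

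Following Agmon \cite{Agm}, we account for the parameter $x$ by adding a variable. Let $m=\lfloor1/x\rfloor$ and $c=x^2(1+m^2)\in[1/4,2]$. Give $Y\times\mathbb{S}^1$ the metric $c^{-1}h_x+d\vartheta^2$, and give $\R^n\times\mathbb{S}^1$ the metric $c^{-1}dy^2+d\vartheta^2$. On $F=f(y)e^{im\vartheta}$ the operator $1+\lap$ acts as $(1+m^2)(1+x^2\lap_h)$ and as $(1+m^2)\jap{xD}^2$, respectively. For $f$ supported in $\Omega$ we obtain the first of the following inequalities:
\[
\big\|(1+x^2\lap_h)^{\sigma/2}f\big\|_{L^q(dh)}\lesssim\norm[q]{\jap{xD}^\sigma f}\lesssim\Big(\sum_N\jap{xN}^{2\sigma}\norm[q]{P_Nf}^2\Big)^{1/2}.
\]
The second is the Littlewood-Paley inequality for $2\leq q<\infty$. Apply this to $u=x^{n/2}v$ and $\dot u=x^{n/2}(\dot v-\frac n2v)$, and use $dk_t=x^{-n}dh$ and $s\geq s_0$.
\end{proof}

\section{Energy estimates}\label{sec:energy}

In this section we bound each $e_N$ for all time. Applying $P_N$ to \eqref{eq:v} gives
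\begin{equation}\label{eq:vN}
\ddot v_N+x^2Av_N+\mu v_N=xf_N,\qquad f_N=P_NRv+x[A,P_N]v .
\end{equation}
When $xN\geq1$ we work with $w=x^{1/2}v_N$ as a function of $x$. In terms of $L=\partial_x^2+A$, equation \eqref{eq:vN} is
\begin{equation}\label{eq:w}
Lw=x^{-1/2}f_N-\big(\mu+\tfrac14\big)x^{-2}w .
\end{equation}
Since $x^{1/2}w_x=\frac12v_N-\dot v_N$, we also have
\begin{equation}\label{eq:equiv}
\cE_r(x):=\norm[r]{w_x}+N\norm[r]{w}\approx x^{-1/2}e_{N,r}\qquad\text{when }xN\geq1.
\end{equation}
The growth of $e_N$ is described by the following weight:
\[
G_N(t)=\frac{\rho(xN)}{\rho(x_0N)},\qquad
\rho(\omega)=\begin{cases}\omega^{1/2}&\text{if }\omega\geq1,\\ \omega^{-\nu}&\text{if }\omega\leq1.\end{cases}
\]

\begin{prop}\label{prop:energy}
There are numbers $c_N\geq0$ with $\sum c_N^2\lesssim E^2$ such that
\[
e_N(t)+\norm[2]{f_N(t)}\lesssim c_NG_N(t)\qquad\text{for all }t\geq t_0 .
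\]
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:one}
\frac{e_N(t)}{G_N(t)}\lesssim e_N(t_0)+\int_{t_0}^te^{-t'}\,\frac{\norm[2]{f_N(t')}}{G_N(t')}\,dt' .
\end{equation}

While $xN\geq1$, the usual energy $H=(\norm[2]{w_x}^2+\jap{Aw,w})^{1/2}$ is comparable to $\cE_2$. By \eqref{eq:w} it satisfies
\[
|\partial_xH|\lesssim H+\norm[2]{Lw}\lesssim\big(1+N^{-1}x^{-2}\big)H+x^{-1/2}\norm[2]{f_N}.
\]
The coefficient of $H$ has integral at most $2$ over $1/N\leq x\leq1$. Gronwall's inequality and \eqref{eq:equiv} give \eqref{eq:one} in this regime, where $G_N=(x/x_0)^{1/2}$.

For $t\geq t_N=\max(t_0,\log N)$ we have $xN\leq1$, and we move $x^2Av_N$ to the right side of \eqref{eq:vN}. Its norm is $\lesssim(xN)^2e_N$, and $\int_{t_N}^\infty(xN)^2\,dt\leq1/2$. The fundamental matrix of $\ddot z+\mu z=0$ is $O(e^{\nu t})$ for $t\geq0$, while $G_N(t)=e^{\nu(t-t_N)}G_N(t_N)$. Duhamel's formula and Gronwall's inequality, started at $t_N$, complete the proof of \eqref{eq:one}.

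We next estimate $f_N$. Let $\gamma_{MN}=\min(M/N,N/M)$. We claim that for every $j$,
\begin{equation}\label{eq:comm}
\norm[2]{f_N}\lesssim_j\sum_M\gamma_{MN}^j\,e_M .
\end{equation}
Substitute $v=\sum v_M$ in the definition of $f_N$, and let $a$ denote any coefficient of $A$ or $R$. If $\gamma_{MN}\geq1/8$, the bound $\|[a,P_N]\|_{L^2\to L^2}\lesssim N^{-1}$ shows that $v_M$ contributes $\lesssim e_M+xM^2N^{-1}\norm[2]{v_M}\lesssim e_M$. If $\gamma_{MN}<1/8$, then $P_Nv_M=0$. The contribution is then a sum of terms $P_N(az)$, where $z$ has the Fourier support of $v_M$ and $\norm[2]{z}\lesssim Me_M$. Each $a$ is a constant plus a smooth compactly supported function, so $\norm[2]{P_N(az)}\lesssim_j\max(M,N)^{-j-1}\norm[2]{z}$. This proves \eqref{eq:comm}.

Finally, let $d_N(t)$ be the supremum of $e_N/G_N$ over $[t_0,t]$. This sequence is in $\ell^2$ for each $t$, because $v$ is smooth with compact spatial support. The definition of $\rho$ gives $G_M\leq\gamma_{MN}^{-1-2\nu}G_N$, so \eqref{eq:comm} with $j\geq2+2\nu$ implies
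\[
\frac{\norm[2]{f_N(t)}}{G_N(t)}\lesssim\sum_M\gamma_{MN}\,d_M(t).
\]
The matrix $(\gamma_{MN})$ is bounded on $\ell^2$. Inserting the last bound into \eqref{eq:one} therefore gives
\[
\norm[\ell^2]{d(t)}\lesssim E+\int_{t_0}^te^{-t'}\norm[\ell^2]{d(t')}\,dt' .
\]
By Gronwall's inequality, $\norm[\ell^2]{d(t)}\lesssim E$ for all $t$. We may take $c_N=\sum_M\gamma_{MN}\sup_td_M(t)$.
\end{proof}

\section{Dispersive estimates}\label{sec:disp}

In this section we prove a Strichartz estimate for $L$ at a single frequency. Write $|\xi|_{x,y}^2=h^{ij}(x,y)\xi_i\xi_j$. For small $x_*$, the method of characteristics gives a smooth real solution of the eikonal equation
\begin{equation}\label{eq:eik}
\Phi_x=|\nabla_y\Phi|_{x,y},\qquad\Phi(0,y,\xi)=y\cdot\xi,
\end{equation}
for $0\leq x\leq x_*$, $y\in\R^n$, and $1/8\leq|\xi|\leq8$. Every derivative of $\Phi-y\cdot\xi$ is bounded, and $\Phi_x\approx1$.

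\subsection{Distorted plane waves}

By an \emph{amplitude} we mean a smooth function $a(x,y,\xi)$, supported in $1/4\leq|\xi|\leq4$, each of whose derivatives is bounded independently of $N$. We associate to it the following operators:
\[
U_a(x)F(y)=\Big(\frac{N}{2\pi}\Big)^{n/2}\int e^{iN\Phi(x,y,\xi)}a(x,y,\xi)F(\xi)\,d\xi .
\]

\begin{lem}\label{lem:disp}
If $a$ and $b$ are amplitudes and $x,x'\in[0,x_*]$, then
\begin{align}
\norm[L^2\to L^2]{U_a(x)}&\lesssim1,\label{eq:L2}\\
\norm[L^q\to L^q]{U_a(x)U_b(x)^*-U_a(0)U_b(0)^*}&\lesssim x,\label{eq:near}\\
\norm[L^1\to L^\infty]{U_a(x)U_b(x')^*}&\lesssim N^n\big(1+N|x-x'|\big)^{-\frac{n-1}{2}}.\label{eq:disp}
\end{align}
The constant in \eqref{eq:near} does not depend on $q$.
\end{lem}

\begin{proof}
With $\Psi=\Phi(x,y,\xi)-\Phi(x',y',\xi)$, the kernel of $U_a(x)U_b(x')^*$ is
\[
K=\Big(\frac{N}{2\pi}\Big)^n\int e^{iN\Psi}a(x,y,\xi)\overline{b(x',y',\xi)}\,d\xi .
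\]
By \eqref{eq:eik}, $\Phi_x=|\xi|_{0,y}+O(x_*)$ and $\nabla_y\Phi=\xi+O(x_*)$. Hence
\begin{equation}\label{eq:Psi}
\Psi=(x-x')|\xi|_{0,y}+(y-y')\cdot\xi+O\big(x_*(|x-x'|+|y-y'|)\big),
\end{equation}
and each $\xi$-derivative of the error obeys a bound of the same form. Fix $B\geq1$ so that $\big|\nabla_\xi|\xi|_{0,y}\big|\leq B/2$.

Suppose first that $|y-y'|\geq B|x-x'|$. For small $x_*$ we have $|\nabla_\xi\Psi|\geq|y-y'|/4$, while all $\xi$-derivatives of $\Psi$ are $O(|y-y'|)$. Integration by parts gives
\begin{equation}\label{eq:K}
|K|\lesssim N^n\big(1+N|y-y'|\big)^{-n-1}.
\end{equation}
This implies the pointwise bound required for \eqref{eq:disp} in this region. It holds for all $y,y'$ when $x=x'$, so Schur's test gives \eqref{eq:L2}. Now set $x'=x$ and differentiate $K$ in $x$. Either the amplitude is differentiated, or it is multiplied by $iN(\Phi_x(x,y,\xi)-\Phi_x(x,y',\xi))$, which is $O(N|y-y'|)$ together with its $\xi$-derivatives. One more integration by parts shows that the differentiated kernel also obeys \eqref{eq:K}. Schur's test and integration in $x$ give \eqref{eq:near}.

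Suppose now that $|y-y'|<B|x-x'|$. We may assume $n\geq2$, since $|K|\lesssim N^n$. We use the stationary phase bound in the following form (see, e.g., \cite{ABZ}). If $\Theta$ is real with Hessian at least $c>0$ on a cube $Q\subset\R^m$, and $\chi\in C_c^\infty(Q)$, then $|\int e^{i\tau\Theta}\chi|\leq C\jap{\tau}^{-m/2}$. Here $C$ depends only on $c$, $Q$, and bounds for finitely many derivatives of $\Theta$ and $\chi$.

By \eqref{eq:Psi}, the phase $\Theta=\Psi/(x-x')$ has bounded derivatives, and its Hessian differs by $O(x_*)$ from that of $|\xi|_{0,y}$. The latter is positive semidefinite with kernel $\R\xi$. Split the amplitude into finitely many pieces, each supported in a small cube on which some coordinate $\xi_j$ is bounded away from zero. For small $x_*$, the Hessian of $\Theta$ in the other $n-1$ coordinates is uniformly positive on that cube. Apply the stationary phase bound in those coordinates with $\tau=N(x-x')$, and then integrate in $\xi_j$. This proves \eqref{eq:disp}.
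\end{proof}

The theorem of Keel and Tao \cite[Theorem 1.2]{KT} states the following. Let $\sigma>0$, and suppose that the operators $V(\tau)$ are uniformly bounded on $L^2$ and satisfy $\|V(\tau)V(\tau')^*\|_{L^1\to L^\infty}\lesssim(1+|\tau-\tau'|)^{-\sigma}$. Then $\|V(\tau)F\|_{L^pL^q}\lesssim\norm[2]{F}$ whenever $p,q\geq2$, $q<\infty$, and $1/p+\sigma/q\leq\sigma/2$. We apply this with $\sigma=(n-1)/2$ to $V(\tau)F(z)=N^{-n/2}(U_a(\tau/N)F)(z/N)$, extended by zero for $\tau\notin[0,Nx_*]$. The result is
\begin{equation}\label{eq:KT}
\norm[{L^p([0,x_*];L^q)}]{U_a(x)F}\lesssim N^{s_0}\norm[2]{F}.
\end{equation}
When $n=1$, condition \eqref{eq:adm} forces $p=\infty$, and \eqref{eq:KT} follows directly by interpolating \eqref{eq:L2} and \eqref{eq:disp}.

\subsection{Variation of parameters}

We now transfer \eqref{eq:KT} to an arbitrary function of frequency $N$. We keep the notation $\cE_r=\norm[r]{w_x}+N\norm[r]{w}$.

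\begin{prop}\label{prop:local}
Let $J\subset(0,x_*]$ be a compact interval. Let $w(x,y)$ be real, smooth in $x\in J$ with values in the Schwartz space, and have Fourier support in $N/2\leq|\xi|\leq2N$. Then
\[
\norm[L^p(J)]{\cE_q}\lesssim N^{s_0}\Big(\sup_J\cE_2+\int_J\norm[2]{Lw}\,dx\Big).
\]
\end{prop}

\begin{proof}
For a real amplitude $a$, consider the following Wronskian:
\begin{align*}
F_a(x)&=U_a(x)^*w_x+iN\,U_{a\Phi_x}(x)^*w\\
&=\Big(\frac{N}{2\pi}\Big)^{n/2}\int e^{-iN\Phi}a\,\big(w_x+iN\Phi_xw\big)\,dy .
\end{align*}
Its derivative is
\[
\partial_xF_a=\Big(\frac{N}{2\pi}\Big)^{n/2}\int e^{-iN\Phi}\Big(aw_{xx}+N^2\Phi_x^2\,aw+a_xw_x+iN(a\Phi_x)_xw\Big)\,dy .
\]
Substitute $w_{xx}=Lw-Aw$ and integrate by parts, using that
\[
A\big(ae^{-iN\Phi}\big)=\big(N^2|\nabla_y\Phi|_{x,y}^2\,a+Nb\big)e^{-iN\Phi}
\]
for an amplitude $b$. The terms of order $N^2$ cancel by \eqref{eq:eik}. Thus \eqref{eq:L2} gives
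\[
\norm[2]{F_a}\lesssim\cE_2,\qquad\norm[2]{\partial_xF_a}\lesssim\cE_2+\norm[2]{Lw}.
\]

Fix a real radial amplitude $\beta(\xi)$ equal to $1$ for $1/2\leq|\xi|\leq2$. Write $F_a(x)$ as its value at an endpoint of $J$ plus the integral of its derivative. Minkowski's inequality and \eqref{eq:KT} then give
\begin{equation}\label{eq:transfer}
\norm[L^p(J;L^q)]{U_\beta(x)F_a(x)}\lesssim N^{s_0}\Big(\sup_J\cE_2+\int_J\norm[2]{Lw}\,dx\Big).
\end{equation}

It remains to recover $w$ from the $F_a$. At $x=0$ the phase is $y\cdot\xi$, and $\Phi_x=|\xi|_{0,y}$ is even in $\xi$. Hence $U_\beta(0)U_b(0)^*$ has a real kernel when $b$ is $\beta$, $\beta\Phi_x$, or $\beta/\Phi_x$. When $b=\beta$ this operator is $\beta(D/N)^2$, which fixes both $w$ and $w_x$. Since $w$ is real, \eqref{eq:near} yields
\[
\norm[q]{w_x-\operatorname{Re}U_\beta(x)F_\beta(x)}+\norm[q]{Nw-\operatorname{Im}U_\beta(x)F_{\beta/\Phi_x}(x)}\leq Cx\,\cE_q(x).
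\]
Here $C$ depends only on $h$ and $\beta$. Once $Cx_*\leq1/2$, it follows that
\[
\cE_q(x)\leq2\norm[q]{U_\beta(x)F_\beta(x)}+2\norm[q]{U_\beta(x)F_{\beta/\Phi_x}(x)},
\]
and \eqref{eq:transfer} completes the proof.
\end{proof}

\section{Strichartz estimates}\label{sec:str}

\subsection{Summing over frequencies and times}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Let $I=[t_1,t_1+1]$, and let $J=[x_1/e,x_1]$ be the corresponding interval in $x$. On $I$ we have $x\approx x_1$ and $G_N\approx G_N(t_1)$. We estimate the functions $S_N$ of Lemma~\ref{lem:sob} separately.

If $x_1N<3$, Bernstein's inequality $e_{N,q}\lesssim N^\theta e_N$ and Proposition~\ref{prop:energy} give
\[
\norm[L^p(I)]{S_N}\lesssim(x_1N)^\theta c_NG_N(t_1).
\]
If $x_1N\geq3$, then $xN\geq1$ throughout $J$, and we set $w=x^{1/2}v_N$. We use \eqref{eq:equiv} and $|dt|=|dx|/x$, followed by Proposition~\ref{prop:local}, equation \eqref{eq:w}, and Proposition~\ref{prop:energy}:
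\begin{align*}
\norm[L^p(I)]{S_N}&\approx x_1^{\theta-1/p}(x_1N)^{-s_0}x_1^{1/2}\norm[L^p(J)]{\cE_q}
=N^{-s_0}x_1^{1/2}\norm[L^p(J)]{\cE_q}\\
&\lesssim x_1^{1/2}\Big(\sup_J\cE_2+\int_J\big(x^{-1/2}\norm[2]{f_N}+x^{-3/2}\norm[2]{v_N}\big)\,dx\Big)\\
&\lesssim\sup_I\big(e_N+\norm[2]{f_N}\big)\lesssim c_NG_N(t_1).
\end{align*}

Let $\tilde\rho(\omega)=\min(1,\omega)^\theta\rho(\omega)$. This function equals $\omega^{\theta-\nu}$ for $\omega\leq1$ and $\omega^{1/2}$ for $\omega\geq1$. Thus $\tilde\rho\leq\rho$, and $\omega^\kappa\tilde\rho(\omega)$ is nondecreasing by the definition of $\kappa$. In both cases we conclude that
\[
\norm[L^p(I)]{S_N}\lesssim c_N\frac{\tilde\rho(x_1N)}{\rho(x_0N)}\leq c_N\Big(\frac{x_0}{x_1}\Big)^\kappa=c_Ne^{\kappa(t_1-t_0)}.
\]
Since $p\geq2$, Lemma~\ref{lem:sob} and Minkowski's inequality give
\[
\norm[L^p(I)]{\cS}\lesssim\Big(\sum_N\norm[L^p(I)]{S_N}^2\Big)^{1/2}\lesssim e^{\kappa(t_1-t_0)}E .\qedhere
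\]
\end{proof}

\begin{proof}[Proof of the estimate in Theorem~\ref{thm:main}]
Let $\delta=n-2\alpha\geq0$. We have $\kappa\leq\delta(1/2+1/q)$ in every case. For $\lambda<n^2/4$ this follows from \eqref{eq:cond}. For $\lambda>n^2/4$ it holds because $\kappa\leq0$. For $\lambda=n^2/4$ we have $\delta>0$ and choose $\nu=\delta/2$.

Cover $[t_0,t_0+T]$ by the intervals $[t_0+j,t_0+j+1]$ with integers $0\leq j<T$. By Theorem~\ref{thm:unit}, the left side of \eqref{eq:main} is bounded by a constant times
\[
\sum_{0\leq j<T}e^{(\kappa-\delta/q)j}E\leq\sum_{0\leq j<T}e^{\delta j/2}E\lesssim\max\big(T,e^{\delta T/2}\big)E .\qedhere
\]
\end{proof}

\subsection{An obstruction for small mass}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:main}]
Let $\lambda<n^2/4$, so that $\mu=-\nu^2<0$ and $\delta=n-2\alpha>0$. Fix $t_0\geq t_*$. For a large $t_1\geq t_0$, let $v$ solve \eqref{eq:vY} on $[t_0,\infty)\times Y$ with $(v,\dot v)=(1,0)$ at time $t_1$, and let $u=x^{n/2}v$. Theorem~\ref{thm:unit}, with initial time $t_1$ and $(p,q,s)=(\infty,2,0)$, gives
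\[
\norm[L^2(dh)]{v}+\norm[L^2(dh)]{\dot v}\lesssim e^{\nu(t-t_1)}\qquad\text{for }t\geq t_1,
\]
with a constant independent of $t_1$.

Set $Z(t)=\int_Y(\dot v+\nu v)\,dh$. The Laplacian in \eqref{eq:vY} integrates to zero, and $\partial_t\,dh=O(x)\,dh$. Hence $\dot Z=\nu Z+O(e^{-t}e^{\nu(t-t_1)})$, and so
\[
e^{-\nu(t-t_1)}Z(t)\geq\nu\operatorname{vol}(Y,h_{x_1})-Ce^{-t_1}\qquad\text{for }t\geq t_1.
\]
We fix $t_1$ so large that the right side is positive.

The operators $(1+\lap_{k_t})^{\sigma/2}$ preserve integrals over $Y$. H\"older's inequality therefore gives $Z(t)\lesssim e^{\theta t}\cS(t)$, whatever the value of $s$. It follows that $\cS(t)\geq ce^{(\nu-\theta)t}$ for $t\geq t_1$ and some $c>0$. For large $T$, the left side of \eqref{eq:main} is then at least a positive constant times $e^{(\nu-\theta-\delta/q)T}$, while the right side is $O(e^{\delta T/2})$. Thus \eqref{eq:main} forces $\nu-\theta-\delta/q\leq\delta/2$, which is \eqref{eq:cond}.
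\end{proof}

\begin{thebibliography}{Bas10b}

\bibitem[ABZ17]{ABZ} T.~Alazard, N.~Burq, and C.~Zuily, \emph{A stationary phase type estimate}, Proc. Amer. Math. Soc. 145 (2017), 2871--2880; arXiv:1511.01439.

\bibitem[Agm62]{Agm} S.~Agmon, \emph{On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems}, Comm. Pure Appl. Math. 15 (1962), 119--147.

\bibitem[Bas10a]{Bas10a} D.~Baskin, \emph{A Strichartz estimate for de Sitter space}, Proc. Centre Math. Appl. Austral. Nat. Univ. 44 (2010), 97--104; arXiv:0909.2696.

\bibitem[Bas10b]{Bas10} D.~Baskin, \emph{A parametrix for the fundamental solution of the Klein-Gordon equation on asymptotically de Sitter spaces}, J. Funct. Anal. 259 (2010), 1673--1719.

\bibitem[Bas13]{Bas13} D.~Baskin, \emph{Strichartz estimates on asymptotically de Sitter spaces}, Ann. Henri Poincar\'e 14 (2013), 221--252; arXiv:1011.4696. Our references are to the version dated June 8, 2012.

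\bibitem[Cic23]{Cic23} S.~Cicortas, \emph{Scattering for the wave equation on de Sitter space in all even spatial dimensions}, arXiv:2309.07342.

\bibitem[Cic24]{Cic24} S.~Cicortas, \emph{Systems of wave equations on asymptotically de Sitter vacuum spacetimes in all even spatial dimensions}, arXiv:2411.16655.

\bibitem[Kap89]{Kap} L.~Kapitanski\u{\i}, \emph{Some generalizations of the Strichartz-Brenner inequality}, Algebra i Analiz 1 (1989), no.~3, 127--159.

\bibitem[KT98]{KT} M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem[Lax57]{Lax} P.~D. Lax, \emph{Asymptotic solutions of oscillatory initial value problems}, Duke Math. J. 24 (1957), 627--646.

\bibitem[MSS93]{MSS} G.~Mockenhaupt, A.~Seeger, and C.~D. Sogge, \emph{Local smoothing of Fourier integral operators and Carleson-Sj\"olin estimates}, J. Amer. Math. Soc. 6 (1993), 65--130.

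\bibitem[Rin20]{Rin} H.~Ringstr\"om, \emph{Linear systems of wave equations on cosmological backgrounds with convergent asymptotics}, Ast\'erisque 420 (2020).

\bibitem[See67]{See} R.~T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. 10, Amer. Math. Soc., 1967, 288--307.

\bibitem[Tao01]{Tao} T.~Tao, \emph{Global regularity of wave maps I. Small critical Sobolev norm in high dimension}, Internat. Math. Res. Notices 2001, no.~6, 299--328.

\bibitem[Tat01]{Tat} D.~Tataru, \emph{Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients. II}, Amer. J. Math. 123 (2001), 385--423.

\bibitem[Tay96]{Tay} M.~E. Taylor, \emph{Partial differential equations III: Nonlinear equations}, Applied Mathematical Sciences 117, Springer, 1996.

\end{thebibliography}

\end{document}
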